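# A Speed Limit for the Self-Organization of Interacting Fermions in an Optical Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear response predicts that a Fermi gas quenched deep into the superradiant phase orders at a rate $\Gamma_f$ fixed by the $f$-sum rule, however far this exceeds the Fermi energy. We prove two bounds on the exact many-body dynamics in the continuum, without linearization or mean-field theory. First, $\Gamma_f$ is a speed limit at all times, for any interaction, temperature, cavity loss and atom number $N$. Second, deep quenches attain this limit. For a ground state with finite-range interactions of any strength in a lossless cavity, the rate is at least $(\Gamma_f^2-\Omega^2)^{1/2}$, where $\Omega$ is a static property of the gas. This growth lasts until the cavity holds $N^{1-O(\Omega^2/\Gamma_f^2)}$ photons. In this setting, no effect beyond linear response caps the ordering rate.

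***Introduction* —** Can local physics keep a long-range instability from running as fast as linear theory predicts? After a quench of contact interactions, the Fermi energy $E_{\rm F}$ limits the growth of order [1]. Fermions in optical cavities [2,3] behave differently, and their measured rates exceed $E_{\rm F}$ by an order of magnitude [3].

Marijanović *et al.* [4] explained this with a linear-response equation for the growth rate. For deep quenches it reduces to the $f$-sum rule and has no upper cutoff. They left open whether effects beyond their theory impose one. Later applications [5,6] and the semiclassical theory [7] also obtain the rate by linearizing. Instability on times of order $\ln N$ has been proved for classical particles with mean-field forces [8], but that argument does not cover a strongly correlated quantum gas.

In this Letter we bound the exact growth from both sides. Bounding a speed by a gradient and an energy follows Hamazaki [9]. Here the extensive kinetic energy is replaced by the excitation energy, using passivity [10], and a transport distance [11] yields the sharp constant. We also adapt energy and virial methods for linear fluid instabilities [12,13]. The resulting rates are nonlinear counterparts of familiar sum-rule inequalities [14].

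***Model* —** We use the model of Ref. [4], with $\hbar=k_B=1$:

$$H=H_{\rm F}+\Delta a^\dagger a+g\,x\,\theta,\qquad \theta=\frac1{\sqrt N}\sum_{l=1}^N\big(\cos \mathbf k_+\!\cdot\mathbf r_l+\cos \mathbf k_-\!\cdot\mathbf r_l\big).\tag{1}$$

Here $\Delta>0$, $x=(a+a^\dagger)/\sqrt2$, and $H_{\rm F}=\sum_l\mathbf p_l^2/2m+V$. The potential $V$ contains the confinement and arbitrary velocity-independent interactions, with $H_{\rm F}$ bounded below. The wavevectors $\mathbf k_\pm=\mathbf k_c\pm\mathbf k_p$ are orthogonal because $|\mathbf k_c|=|\mathbf k_p|$. Photon loss adds $\kappa(2a\varrho a^\dagger-\{a^\dagger a,\varrho\})$ to $\dot\varrho$.

At $t=0$ the cavity is empty and the gas is in equilibrium at temperature $T\ge0$, with mean energy $E_0$. The coupling $g$, equal to $2\Lambda\sqrt N$ in the notation of Ref. [4], is held fixed as $N$ grows. Define

$$E_R=\frac{k_+^2+k_-^2}{2m},\quad q=\frac{\theta}{\sqrt{E_R}},\quad z=\frac{x}{\sqrt\Delta},\quad \gamma=g\sqrt{\Delta E_R},\quad h=H_{\rm F}-E_0 .$$

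Up to a constant, $H=h+\tfrac12(p_z^2+\Delta^2z^2)+\gamma zq$. The rate equation of Ref. [4] becomes

$$(\Gamma+\kappa)^2+\Delta^2=\gamma^2\int_0^\infty\frac{d\mu(\omega)}{\omega^2+\Gamma^2},\qquad d\mu=\frac2\pi\,\omega\,\mathrm{Im}\chi_{qq}(\omega)\,d\omega.\tag{2}$$

The $f$-sum rule gives $\mu$ unit mass in a uniform gas. The deep-quench rate $\Gamma_f$ is therefore the positive root of

$$\Gamma_f^2\big[(\Gamma_f+\kappa)^2+\Delta^2\big]=\gamma^2.\tag{3}$$

We measure the distance of a configuration from the uniform gas by

$$D^2=\sum_\pm\frac{2m}{k_\pm^2}\sum_{n\ge1}\frac{|\rho_{n\mathbf k_\pm}|^2}{n^2},\qquad \rho_{\mathbf Q}=\frac1{\sqrt N}\sum_le^{i\mathbf Q\cdot\mathbf r_l}.\tag{4}$$

The seed $\langle D^2\rangle_0$ is a weighted sum of static structure factors. It is of order one in a gas without pre-existing density order. We write $n_{\rm ph}=\langle a^\dagger a\rangle$, and $C$ denotes positive constants independent of $N$ and $t$.

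***Speed Limit* —** Our first result needs no assumption on correlations in the gas.

**Theorem 1.** *Let $\Gamma>0$ and $\Omega_0\ge0$ satisfy $(\Gamma^2+\Omega_0^2)A\ge\gamma^2$, where $A=(\Gamma+\kappa)^2+\Delta^2$. Let $\delta\mathcal F\geq 0$ be the decrease of the gas's free energy when $-\Omega_0^2q^2/2$ is added to $H_{\rm F}$. For every $N$ and $t\ge0$,*

$$n_{\rm ph}(t)+\langle\theta^2\rangle_t\le C\big(1+\langle D^2\rangle_0+\delta\mathcal F\big)e^{2\Gamma t},\tag{5}$$

*with $C$ independent of $V$. At $T=0$,*

$$\langle\theta^2\rangle_t\le2E_R\left[\langle D^2\rangle_0+\frac{\delta\mathcal F}{\Gamma^2}+\frac{A(\Gamma+\kappa)}{2\Delta\Gamma^3}\right]e^{2\Gamma t}.\tag{6}$$

The choice $\Omega_0=0$ gives $\delta\mathcal F=0$ and $\Gamma=\Gamma_f$. The interaction then enters only through the seed. The bound is thus uniform in the interaction range and covers the approach to the zero-range unitary gas.

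A positive $\Omega_0$ lowers the rate whenever $\delta\mathcal F$ stays bounded as $N$ grows. Gaussian fluctuation theory predicts this for $\Omega_0^2<1/\chi_{qq}(0)$, although we do not prove it. At that endpoint, the smallest allowed rate vanishes exactly at the threshold of Eq. (2).

The proof (Appendices A–C) rests on a simple fact. Imprinting a phase on the gas cannot lower its free energy below the equilibrium value, so any current must be paid for with excitation energy.

***Attaining the Limit* —** A lower bound requires control of the restoring force. Introduce the current, force and stiffness operators

$$j=i[H_{\rm F},q],\qquad F=i[H_{\rm F},j],\qquad \mathcal M=[j,[H_{\rm F},j]].$$

We assume that there are $N$-independent constants $\Omega,B>0$ with

$$\mathcal M\le\Omega^2+Bh/N.\tag{7}$$

Appendix D proves this static inequality for the ideal gas and for all smooth, finite-range, superstable pair interactions, including resonant ones.

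**Theorem 2.** *Let $T=\kappa=0$, and let $V$ be smooth, with a harmonic trap or periodic boundaries. Assume Eq. (7) and $\langle D^4\rangle_0\le C$. For any $\Delta>0$ and $\Gamma_f\ge2\Omega$, set*

$$\Gamma_-^2=\Gamma_f^2-c^2\Omega^2,\qquad c^2=\frac{\Delta^2+\Gamma_f^2}{\Delta^2+2\Gamma_f^2}\le1 .$$

*Then*

$$C^{-1}e^{2\Gamma_-t}\le 1+n_{\rm ph}(t)\le Ce^{2\Gamma_ft}\qquad\text{for}\quad 0\le t\le\frac{\ln N}{2(2\Gamma_f-\Gamma_-)}-C.\tag{8}$$

*The same bounds hold for $1+\langle\theta^2\rangle_t$.*

The hypothesis on $D^4$ holds if the initial moments $\langle|\rho_{n\mathbf k_\pm}|^4\rangle$ are uniformly bounded. The proof is in Appendices D–F.

The constant $\Omega^2$ is essentially the third-moment sum rule $\langle\mathcal M\rangle_0=\int\omega^2d\mu$. To see this, let $Ne(\delta)$ be the ground-state energy of $H_{\rm F}-\delta N\mathcal M$. Equation (7) holds with $\Omega^2=[e(0)-e(\delta)]/\delta$ and $B=1/\delta$. If the thermodynamic limit of $e$ is differentiable at zero, $\Omega^2$ can be taken arbitrarily close to the third moment. With that value, expanding Eq. (2) for deep quenches gives $\Gamma^2=\Gamma_f^2-c^2\Omega^2+o(1)$. Our nonlinear lower bound therefore matches linear response through its first correction.

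***Experimental implications* —** Theorem 1 applies to the model of existing experiments, including their trap, temperature and loss. With a seed of order one, macroscopic order $\langle\theta^2\rangle\propto N$ cannot appear before $t=\ln N/(2\Gamma_f)-C$.

Under the hypotheses of Theorem 2, the time $\tau_\beta$ at which $n_{\rm ph}$ first reaches $N^\beta$ obeys, for large $N$,

$$\frac{\beta\ln N}{2\Gamma_f}-C\le\tau_\beta\le\frac{\beta\ln N}{2\Gamma_-}+C,\qquad 0<\beta<\frac{\Gamma_-}{2\Gamma_f-\Gamma_-}.\tag{9}$$

At $\Gamma_f=5\Omega$ the two rates differ by about 2% at most, and $\beta$ can reach $0.96$.

For a uniform ideal gas the third moment is $\sum_\pm(E_\pm/E_R)(E_\pm^2+\tfrac{12}5E_\pm E_{\rm F})$, with $E_\pm=k_\pm^2/2m$. The values $k_+=3.7k_{\rm F}$ and $k_-=0.59k_{\rm F}$ of Ref. [4] give $\Omega\approx15E_{\rm F}$. Theorem 2 thus concerns quenches deeper than those of Ref. [3].

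***Discussion* —** The condition $\Gamma_f\ge2\Omega$ does not involve $\Delta$, and $\Omega$ does not depend on the pump. Theorem 2 therefore covers the regime $E_{\rm F}\ll\Gamma_f\ll\Delta$ singled out in Ref. [4], and answers the question raised there. For the gases it covers, the exact rate increases without bound, and its ratio to $\Gamma_f$ tends to one. Neither proof uses particle statistics, so both also apply to bosons.

The lower bound has limits. It assumes $T=\kappa=0$, and it stops at $N^{1-O(\Omega^2/\Gamma_f^2)}$ photons, short of saturation. It excludes the strict zero-range limit in three dimensions, where the third moment diverges [15]. We also have not shown that Eq. (2) is exact for shallow quenches.

---

## Supplementary Materials

Gradients are taken with respect to $\sqrt m\,\mathbf r_l$, and also $z$ where it appears. Operator inequalities refer to quadratic forms. Since $q$ is bounded at fixed $N$, all moments of the photon number remain finite. For a real Lipschitz function $W$ of the positions we use the identity

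$$e^{iW}H_{\rm F}e^{-iW}=H_{\rm F}-i[H_{\rm F},W]+\tfrac12|\nabla W|^2.\tag{S1}$$

### A. Distance from the uniform gas

Let $K=|\nabla q|^2$. We show that

$$|q|\le D,\quad|\nabla D|\le1,\quad 0\le K\le2,\quad|K-1|\le2D\sqrt{E_R/N},\quad|\nabla q\cdot\nabla K|\le4\sqrt{E_R/N}.\tag{S2}$$

The first bound follows from the Cauchy–Schwarz inequality applied to $\theta=\sum_\pm\mathrm{Re}\,\rho_{\mathbf k_\pm}$.

For the second, fix $\mathbf k=\mathbf k_\pm$ and order the phases $\phi_l=\mathbf k\cdot\mathbf r_l$ increasingly in $[0,2\pi)$. Let $\bar\phi$ be their mean. Using $\sum_{n\ne0}e^{in\phi}/n^2=\pi^2/3-\pi|\phi|+\phi^2/2$ for $|\phi|\le2\pi$ and completing the square, we obtain

$$\sum_{n\ne0}\frac{|\rho_{n\mathbf k}|^2}{n^2}=\sum_l\xi_l^2+\frac{\pi^2}{3N},\qquad\xi_l=\phi_l-\bar\phi-\frac{\pi(2l-N-1)}N .$$

This is the known relation between such sums and the Wasserstein distance on the circle [11]. Because $\sum_l\xi_l=0$, its derivative with respect to $\phi_l$ is $2\xi_l$ almost everywhere. Orthogonality of $\mathbf k_\pm$ then gives

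$$|\nabla D^2|^2=4\sum_\pm\frac m{k_\pm^2}\sum_l(\xi_l^\pm)^2\le4D^2 .$$

Finally,

$$K=1-N^{-1/2}\sum_\pm w_\pm\,\mathrm{Re}\,\rho_{2\mathbf k_\pm},\qquad w_\pm=\frac{k_\pm^2}{2mE_R},\qquad w_++w_-=1 .$$

The last three bounds follow from $|\rho_{2\mathbf k_\pm}|\le\sqrt N$, $|\rho_{2\mathbf k_\pm}|^2\le4E_RD^2$ and $|\nabla K|^2\le8E_R/N$.

### B. The speed limit with dissipation

Put $h_0=h-\Omega_0^2q^2/2$. Suppose that at time $t$, for every $W$,

$$\langle e^{iW}h_0e^{-iW}\rangle\ge-b(t).\tag{S3}$$

At $T=0$ this holds with $b=\delta\mathcal F$, by the variational principle. Taking $W=0$ gives $\langle h_0\rangle+b\ge0$. Taking $W=\Gamma D^2/2$ and using (S1) and (S2) gives

$$\Gamma^2\,\partial_t\langle D^2\rangle\le2\Gamma\big(\langle h_0\rangle+b\big)+\Gamma^3\langle D^2\rangle.\tag{S4}$$

Let $u=p_z-\kappa z$. The master equation yields

$$\partial_t\langle z^2\rangle=\langle\{z,u\}\rangle+\kappa/\Delta,$$

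$$\partial_t\langle\mathcal E\rangle=-2\kappa\langle u^2\rangle+\kappa(\Delta^2+\kappa^2)/\Delta,\qquad \mathcal E=h+\tfrac12u^2+\tfrac12(\Delta^2+\kappa^2)z^2+\gamma zq .$$

Define

$$\Phi=\langle\mathcal E+\Gamma^2D^2+\Gamma(\Gamma+2\kappa)z^2\rangle,$$

$$\Psi=\langle h_0\rangle+b+\tfrac12\langle u^2+\Gamma^2D^2+\Gamma(\Gamma+2\kappa)z^2\rangle .$$

Adding the three time derivatives and using $\Gamma\{z,u\}\le u^2+\Gamma^2z^2$, we find

$$\dot\Phi\le2\Gamma\Psi+\kappa A/\Delta.\tag{S5}$$

Since $D^2\ge q^2$, the hypothesis on $\Gamma$ implies

$$\Phi+b-\Psi\ge\tfrac12\langle(\Gamma^2+\Omega_0^2)q^2+2\gamma zq+Az^2\rangle\ge0.\tag{S6}$$

Moreover, $\Psi\ge\Gamma^2\langle q^2\rangle/2$, and $n_{\rm ph}\le C_1\Psi$ with $C_1$ depending only on $\Gamma,\kappa,\Delta$. The initial value is $\Phi(0)=A/(2\Delta)+\Gamma^2\langle D^2\rangle_0$.

At $T=0$, Grönwall's inequality gives

$$\Psi\le\Phi+\delta\mathcal F\le\Big[\Phi(0)+\delta\mathcal F+\frac{\kappa A}{2\Gamma\Delta}\Big]e^{2\Gamma t}.$$

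This proves Eqs. (5) and (6) at zero temperature.

### C. Adding temperature

Let $\mathcal S$ denote von Neumann entropy. A channel $\mathcal N$ with bounded $\mathcal N(\mathbb 1)$ obeys $\mathcal S(\mathcal N\varrho)\ge\mathcal S(\varrho)-\ln\|\mathcal N(\mathbb 1)\|$ for states of finite entropy [16]. Our evolution maps $\mathbb 1$ to $e^{2\kappa t}\mathbb 1$, so the total entropy falls by at most $2\kappa t$.

The entropy of the cavity is at most

$$\ln(1+n_{\rm ph})+n_{\rm ph}\ln(1+1/n_{\rm ph})\le2\sqrt{n_{\rm ph}} .$$

By subadditivity, the entropy of the gas falls by at most $2\kappa t+2\sqrt{n_{\rm ph}}$. The unitary $e^{-iW}$ does not change it. The Gibbs variational principle therefore gives (S3) with

$$b=\delta\mathcal F+2T\big(\kappa t+\sqrt{n_{\rm ph}}\big).$$

Set $X=\Phi+\delta\mathcal F+2\kappa Tt+C_1T^2$. By (S6) and $n_{\rm ph}\le C_1\Psi$, we have $(\sqrt\Psi-T\sqrt{C_1})^2\le X$. Equation (S5) then gives $\dot X\le2\Gamma X+C(1+\sqrt X)$, and hence

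$$\partial_t\sqrt{1+X}\le\Gamma\sqrt{1+X}+C .$$

Integrating and using $\Psi\le C(1+X)$ completes the proof of Theorem 1. ∎

### D. The restoring force

From here on $T=\kappa=0$, so $h\ge0$.

**Checking Eq. (7).** The operator $j$ generates a flow that moves each atom with velocity

$$\mathbf v(\mathbf r)=\frac{\partial_{\mathbf r}(\cos\mathbf k_+\!\cdot\mathbf r+\cos\mathbf k_-\!\cdot\mathbf r)}{m\sqrt{NE_R}} .$$

The operator $\mathcal M$ is the second derivative of $H_{\rm F}$ along this flow, so each of its terms contains two factors of $\mathbf v$ or its derivatives.

- The kinetic energy contributes $\mathbf p\cdot\mathsf Q(\mathbf r)\mathbf p+w(\mathbf r)$ per atom, with $|\mathsf Q|\le CE_R/(mN)$ and $|w|\le CE_R^2/N$.
- A pair potential $V_2$ of range $r_0$ sees only velocity differences. It contributes at most $CE_RV_0/N$ per pair within range, where $V_0=\max(r_0|\partial V_2|+r_0^2|\partial^2V_2|)$.
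- A harmonic trap contributes at most $C(1+V_{\rm trap})/N$ per atom.

Superstability [17] implies that the interaction energy is at least $C^{-1}N_{\rm pairs}-CN$, where $N_{\rm pairs}$ counts pairs within range. Hence $\mathcal M\le C(H_{\rm F}+CN)/N$. This is Eq. (7) whenever the energy per atom is bounded.

For an example, take $V_{\uparrow\downarrow}=-\varphi*\varphi$ and $V_{\uparrow\uparrow}=V_{\downarrow\downarrow}=2\varphi*\varphi$, with $\varphi\ge0$ smooth, radial and compactly supported. In terms of densities smeared with $\varphi$, the interaction energy is

$$\int(n_\uparrow^2+n_\downarrow^2-n_\uparrow n_\downarrow)-N\!\int\varphi^2 .$$

It is superstable at every amplitude, so it can be tuned through a scattering resonance.

**Lemma.** *For all real $\lambda$ and $\nu$,*

$$\Big(1+\frac{B\nu^2}{2N}\Big)h+\nu F+\lambda j+\frac{\Omega^2\nu^2}2+\frac{\lambda^2}2\Big(K+4|\nu|\sqrt{E_R/N}\Big)\ge0.\tag{S7}$$

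*Proof.* In any state, let $E(\tau)=\langle e^{-i\tau j}he^{i\tau j}\rangle$, and put $\epsilon^2=B/N$. Then $E'(0)=\langle F\rangle$, and Eq. (7) gives $E''\le\Omega^2+\epsilon^2E$. For every real $\tau$ it follows that

$$E(\tau)\le\langle h\rangle\cosh\epsilon\tau+\langle F\rangle\frac{\sinh\epsilon\tau}\epsilon+\Omega^2\,\frac{\cosh\epsilon\tau-1}{\epsilon^2}.$$

Choose $\tau$ with $\sinh\epsilon\tau=\epsilon\nu$. Then $|\tau|\le|\nu|$ and $\cosh\epsilon\tau\le1+\epsilon^2\nu^2/2$.

By (S1), $h+\lambda j+\lambda^2K/2\ge0$. Conjugate this inequality by $e^{i\tau j}$. The operator $j$ is unchanged, and by (S2) $K$ changes by at most $4|\tau|\sqrt{E_R/N}$. Inserting the bound on $E(\tau)$ gives (S7). ∎

### E. Fourth moments

Write $\Gamma=\Gamma_f$, $\omega_\perp^2=\Delta^2+\Gamma^2$ and $s=c\Gamma/\omega_\perp$. Then $\gamma=\Gamma\omega_\perp$ and $c^2+s^2=1$. The coordinates $y=cq-sz$ and $y_\perp=sq+cz$ diagonalize the potential:

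$$U=\tfrac12\Delta^2z^2+\gamma zq=\tfrac12\big(\omega_\perp^2y_\perp^2-\Gamma^2y^2\big).$$

Let $\tilde h=h+p_z^2/2\ge0$. The operator $\mathcal H=\tilde h+U$ is conserved and acts on the initial state as $\Delta/2+\gamma zq$. Thus $\langle\mathcal H\rangle=\Delta/2$ and $\langle\mathcal H^2\rangle\le C$.

Let $R^2=D^2+z^2$, so that $|y|\le R$ and $|\nabla R|\le1$. For $w=R$ or $w=y$, the IMS localization identity [18] gives

$$\langle w\tilde hw\rangle=\mathrm{Re}\langle w^2\mathcal H\rangle+\tfrac12\langle|\nabla w|^2\rangle-\langle w^2U\rangle\le C\langle R^4\rangle^{1/2}+1+\tfrac12\Gamma^2\langle R^4\rangle.\tag{S8}$$

Identity (S1) also holds for $\tilde h$. With $W=\Gamma R^2/2$ it gives $\Gamma\,i[\tilde h,R^2]\le2\tilde h+\Gamma^2R^2$. Therefore

$$\partial_t\langle R^4\rangle=2\langle R\,i[\tilde h,R^2]\,R\rangle\le4\Gamma\langle R^4\rangle+C\big(1+\langle R^4\rangle^{1/2}\big).$$

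Integrating, we obtain

$$M:=1+\langle R^4\rangle\le Ce^{4\Gamma t},\qquad\langle yhy\rangle\le CM.\tag{S9}$$

### F. Computing the lower bound

Let $Y=\langle y^2\rangle$ and $v=i[H,y]=cj-sp_z$. The instantaneous growth rate is

$$\alpha=\frac{\dot Y}{2Y}=\frac{\mathrm{Re}\langle yv\rangle}Y .$$

Stationarity of the ground state gives $\alpha(0)=0$. We use the estimates below only when $0\le\alpha\le\Gamma$. Nonlinear terms will be bounded by

$$\varepsilon=C\Big[\sqrt{(1+Y)M/N}+M/N\Big].$$

**Step 1: equation of motion.** The exact acceleration is

$$i[H,v]=\Gamma^2y+cF-c\gamma z(K-1).$$

We have $\ddot Y/2=\langle v^2\rangle+\mathrm{Re}\langle y\,i[H,v]\rangle$ and $\langle v^2\rangle\ge\alpha^2Y$. Together with (S2), this gives

$$\dot\alpha\ge\Gamma^2-\alpha^2+\big(c\,\mathrm{Re}\langle yF\rangle-\varepsilon\big)/Y.\tag{S10}$$

**Step 2: available energy.** The uncertainty relation gives

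$$\langle(p_z+\alpha sy)^2+\omega_\perp^2y_\perp^2\rangle\ge c\,\omega_\perp\ge\Delta .$$

Subtracting half of this from $\langle\mathcal H\rangle=\Delta/2$ cancels the cavity's zero-point energy:

$$\langle h\rangle\le\tfrac12(\Gamma^2+\alpha^2s^2)Y+\alpha s\,\mathrm{Re}\langle yp_z\rangle.\tag{S11}$$

**Step 3: restoring force.** Introduce Gaussian windows

$$G_\xi=(2\pi\sigma^2)^{-1/4}e^{-(q-\xi)^2/4\sigma^2},\qquad y_\xi=c\xi-sz .$$

Because $y_\xi$ commutes with all atomic operators, we may set $\nu=cy_\xi$ and $\lambda=-\alpha cy_\xi$ in (S7). We then apply the positivity-preserving map $O\mapsto\int d\xi\,G_\xi OG_\xi$.

In position space, the $\xi$ integral multiplies a kernel by $e^{-(q-q')^2/8\sigma^2}$. It also averages $\xi$ over a Gaussian with mean $(q+q')/2$ and variance $\sigma^2$. The operators $h$, $j$ and $F$ are at most quadratic in momenta, so the expansion in $q-q'$ terminates. Using $[q,[h,q]]=K$ and $[q,[F,q]]=\nabla q\cdot\nabla K$, we get

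$$
\begin{aligned}
h&\mapsto h+K/8\sigma^2,\\
y_\xi j&\mapsto\tfrac12\{y,j\},\\
y_\xi F&\mapsto\tfrac12\{y,F\}+y\,\nabla q\cdot\nabla K/8\sigma^2,\\
y_\xi^2&\mapsto y^2+c^2\sigma^2,\\
y_\xi^2h&\mapsto yhy+c^2\sigma^2h+(y^2/\sigma^2-c^2)K/8 .
\end{aligned}
$$

The image of $|y_\xi|^3$ is at most $C(1+|y|^3)$, and multiplication by $K$ commutes with the map. By (S2), (S9), (S11) and Cauchy–Schwarz, all terms containing $K-1$, $N^{-1/2}$ or $N^{-1}$ are bounded by $\varepsilon$. What remains is

$$\langle h\rangle+c\,\mathrm{Re}\langle yF\rangle-\alpha c\,\mathrm{Re}\langle yj\rangle+\tfrac12c^2(\alpha^2+\Omega^2)(Y+c^2\sigma^2)+\frac1{8\sigma^2}\ge-\varepsilon .$$

Choose $\sigma^2=1/(2c^2\Omega)$ and define $Y_*=c^2/(2\Omega)$. Inserting (S11) and $\mathrm{Re}\langle yv\rangle=\alpha Y$ gives

$$c\,\mathrm{Re}\langle yF\rangle\ge-\tfrac12(\Gamma^2-\alpha^2+c^2\Omega^2)Y-(\tfrac12\alpha^2+\Omega^2)Y_*-\varepsilon.\tag{S12}$$

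**Step 4: the seed.** The ground-state moments $m_n=\langle qh^nq\rangle_0$ satisfy $m_1=\langle K\rangle_0/2$ and $m_3=\langle\mathcal M\rangle_0/2\le\Omega^2/2$. Hölder's inequality gives $m_1^3\le m_0^2m_3$. Hence

$$Y(0)\ge c^2m_0\ge Y_*(1-CN^{-1/2}).$$

Now combine (S9), (S10) and (S12). Whenever $Y\ge Y(0)$,

$$\dot\alpha\ge\tfrac12(\Gamma_-^2-\alpha^2)-(\tfrac12\alpha^2+\Omega^2)\frac{Y(0)}Y-\eta,\tag{S13}$$

where

$$\eta=C(\zeta+\zeta^2),\qquad\zeta=\frac{e^{2\Gamma t}}{\sqrt{NY}} .$$

The $N^{-1/2}$ correction to the seed has been absorbed in $\eta$, using $Y\le Ce^{2\Gamma t}$.

**Step 5: integration.** The assumption $\Gamma\ge2\Omega$ implies $\Omega^2\le\Gamma_-^2/3$. Let $t_1$ be the first time at which $\eta=\Gamma_-^2/12$ or $\int_0^t\eta=\Gamma_-$. It is positive for large $N$.

Before $t_1$, Eq. (S13) gives $\dot\alpha\ge\alpha_1^2-\alpha^2$ with $\alpha_1=\Gamma_-/\sqrt{12}$. So $\alpha$ stays nonnegative, $Y$ increases, and comparison yields

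$$\alpha\ge\alpha_1\tanh\alpha_1t,\qquad Y\ge Y(0)\cosh^2\alpha_1t.\tag{S14}$$

Let $\delta\alpha=\max(\Gamma_--\alpha,0)$. Inserting (S14) into (S13) gives, almost everywhere,

$$\partial_t\,\delta\alpha\le-\tfrac12\Gamma_-\,\delta\alpha+\tfrac56\Gamma_-^2\,\mathrm{sech}^2\alpha_1t+\eta .$$

Integration gives $\int_0^t\delta\alpha\le4+\tfrac53\sqrt{12}<10$. Consequently

$$Y(t)\ge Y(0)\,e^{2\Gamma_-t-20}\qquad(t\le t_1).\tag{S15}$$

This implies $\zeta\le Ce^{(2\Gamma-\Gamma_-)t}/\sqrt N$ up to $t_1$. Neither condition defining $t_1$ can then be met before $\ln N/[2(2\Gamma-\Gamma_-)]-C$. Thus (S15) holds throughout the window in Eq. (8).

**Step 6: photons and density order.** Apply (S1) to $\tilde h$ with $W=\alpha y^2/4$, and use $|\nabla y|^2\le2$. This gives $\langle\tilde h\rangle\ge\alpha^2Y/4$. Energy conservation gives

$$\langle\tilde h\rangle\le\tfrac12\Delta+\gamma\sqrt{\langle z^2\rangle\langle q^2\rangle},\qquad\omega_\perp^2\langle y_\perp^2\rangle\le\Gamma^2Y+\Delta .$$

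For $t\ge1/\alpha_1$ we have $\alpha\ge\alpha_1/2$. The first inequality then shows that $\sqrt{\langle z^2\rangle\langle q^2\rangle}\ge Y/C-C$. The second shows that $\langle z^2\rangle+\langle q^2\rangle=Y+\langle y_\perp^2\rangle\le C(1+Y)$. Hence both $\langle z^2\rangle$ and $\langle q^2\rangle$ are at least $Y/C-C$.

Since $2n_{\rm ph}+1\ge\Delta\langle z^2\rangle$, Eq. (S15) gives the lower bounds in Theorem 2. For $t<1/\alpha_1$ they hold after enlarging $C$. The upper bounds follow from Theorem 1. ∎
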